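\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\mathbf g}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\For}{For}

\title{Operator Flows and the Complement of the g-Vector Fan of a Gentle Algebra}
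\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve King's moment map equation on Hilbert spaces for every gentle algebra and every real weight $\theta$. Its solutions are the representations of a $C^*$-algebra $\A_\theta$, which we identify with the crossed product of the interval exchange underlying Berggren's flow algorithm. This gives a representation-theoretic meaning to both of his dissections of the complement of the g-vector fan, irrational points included. The algebra $\A_\theta$ is always nuclear. It is finite-dimensional exactly on the g-vector fan and of type I exactly on the bundle subdivision. At every other weight it has a continuum of infinite-dimensional irreducible representations. The canonical vortex of $\theta$ is the Lebesgue measure of the spectra of the arrows. Finally, $K_1(\A_\theta)$ vanishes and $K_0(\A_\theta)$ is the Grothendieck group of projective modules modulo the clique which the vortex dissection assigns to $\theta$.
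\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We first explain the question and the approach. We then state the results, and finally compare them with earlier work.

\subsection{Overview}

Let $\Lambda=\CC Q/I$ be a finite-dimensional algebra with vertex set $V$. A \emph{weight} is a vector $\theta\in\R^V=K_0(\proj\Lambda)\otimes\R$. When $\theta$ lies in the g-vector fan, $\tau$-tilting theory describes the $\theta$-semistable modules completely \cite{AIR,Jas,BST}. Much less is known about the other weights.

For gentle algebras, Berggren \cite{Ber} studied the complement of the fan by lifting weights to flows on the fringed quiver. His \emph{flow algorithm} breaks a flow into routes, bands and irrational strings. Routes account for the g-vector fan, and routes together with bands account for the larger \emph{bundle subdivision}. Irrational strings occur at the remaining weights, which are reached only by his \emph{vortex dissection}. He asks for a representation-theoretic interpretation of these structures \cite[\S1, \S9]{Ber}.

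We give one by letting a flow take operator values. King \cite{King} showed, for integral $\theta$, that a module is a direct sum of $\theta$-stable modules if and only if it has a Hermitian metric for which
\begin{equation}\label{eq:moment}
	\sum_{t(\alpha)=v}T_\alpha^*T_\alpha-\sum_{h(\alpha)=v}T_\alpha T_\alpha^*=\theta_v\cdot\mathrm{id}\qquad\text{for all }v\in V,
\end{equation}
where $T_\alpha$ is the action of the arrow $\alpha$. This equation makes sense for real $\theta$ and for Hilbert spaces of any dimension. We call its solutions \emph{operator flows of weight $\theta$}. They are the representations of a $C^*$-algebra $\A_\theta$, which plays the role of a moduli space of $\theta$-stable modules of all dimensions, finite or not.

Our starting point is that the gentle relations force all the terms of \eqref{eq:moment} to commute. Each vertex then carries a single spectral parameter, the arrows move these parameters by isometries, and the resulting dynamical system turns out to be the flow algorithm.

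\subsection{Results}

Let $\Lambda$ be gentle and put $n=|V|$. In Section~\ref{sec:leaves} we attach to $\theta$ a finite union $X_\theta$ of compact intervals, together with one partial isometry of $X_\theta$ for each arrow. These generate a partial action of the free group $\FF$ on the arrows. We call its orbits \emph{leaves}. Each leaf spells a finite string, a band or an infinite string.

\begin{thmIntro}[Theorem~\ref{thm:crossed}, Corollary~\ref{cor:spectrum}]\label{A}
For every weight $\theta$ we have $\A_\theta\cong C(X_\theta)\rtimes\FF$. If $t_\alpha\in\A_\theta$ is the generator given by an arrow $\alpha$, then the Lebesgue measure of the spectrum of $t_\alpha^*t_\alpha$ is the value at $\alpha$ of the canonical vortex of $\theta$.
\end{thmIntro}

The three kinds of leaves give the following structure.

\begin{thmIntro}[Theorem~\ref{thm:structure}]\label{B}
The algebra $\A_\theta$ is nuclear. There is an exact sequence
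\[0\longrightarrow\bigoplus_{B}M_{|B|}\big(C_0(\CC^\times)\big)\oplus\bigoplus_{j}\mathcal J_j\longrightarrow\A_\theta\longrightarrow\bigoplus_{\ell}M_{|\ell|}(\CC)\longrightarrow0\]
in which all sums are finite. Here $B$ runs over the bands spelled by leaves, and $\ell$ runs over the leaves spelling finite strings, of which there are at most $n$. The $\mathcal J_j$ correspond to the minimal families of infinite leaves. Each is simple, is an inductive limit of subhomogeneous algebras, and is not of type I.
\end{thmIntro}

The regions of \cite{Ber} can therefore be recognized without mentioning strings or flows.

\begin{thmIntro}[Corollaries~\ref{cor:regions} and~\ref{cor:zero}]\label{C}
Let $\theta$ be any real weight.
\begin{enumerate}
\item $\A_\theta=0$ if and only if $\theta$ is interior to a maximal cone of the g-vector fan.
\item $\A_\theta$ is finite-dimensional if and only if $\theta$ lies in the g-vector fan.
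\item $\A_\theta$ is of type I if and only if $\theta$ lies in the bundle subdivision. In this case the irreducible operator flows have bounded dimension.
\item At every other weight there is a continuum of pairwise inequivalent irreducible operator flows of infinite dimension.
\end{enumerate}
\end{thmIntro}

The vortex dissection assigns to each weight $\theta$ a clique $K(\theta)$ of bending routes, or equivalently a $\tau$-rigid pair. It does not distinguish bands from irrational strings. We show that K-theory behaves in the same way.

\begin{thmIntro}[Theorem~\ref{thm:K}]\label{D}
For every real weight $\theta$ we have $K_1(\A_\theta)=0$, and the vertex projections induce an isomorphism
\[K_0(\proj\Lambda)\big/\big\langle\g(p):p\in K(\theta)\big\rangle\ \cong\ K_0(\A_\theta).\]
\end{thmIntro}

\begin{example}
For the Kronecker quiver and $\theta=(1,-1)$, the sequence of Theorem~\ref{B} is
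\[0\to M_2(C_0(\CC^\times))\to\A_\theta\to M_2(\CC)\oplus M_2(\CC)\to0.\]
Its irreducible representations are the projective line of stable modules. For the double Kronecker algebra, the irrational weights missed by the bundle subdivision give irrational rotations of the circle (Section~\ref{sec:example}).
\end{example}

\subsection{Earlier work and scope}

The closest earlier work is \cite{Ber}, whose flow algorithm and vortex decomposition we use. Asai \cite{Asa} described the non-rigid region of special biserial algebras, and Chan and Demonet \cite{CD} classified the torsion classes of gentle algebras by infinite strings. For arbitrary algebras, Yan and Zhu \cite{YZ} showed that closures of TF equivalence classes are simplicial cones. Mousavand and Paquette \cite{MP} showed that a lattice point outside the fan forces infinitely many stable modules of one dimension vector. These works do not concern equation \eqref{eq:moment}.

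For quivers without relations, solutions of \eqref{eq:moment} on Hilbert spaces go back to the locally scalar representations of Kruglyak and Roiter \cite{KR}. Bhattacharya and Kontsevich \cite{BK} study King's equation in the setting of operator algebras. The technique of turning operator relations into a dynamical system on a spectrum, by way of polar decomposition, is that of Ostrovskyi and Samoilenko \cite{OS}. Approximating a crossed product by cutting its orbits into finite pieces is an idea of Putnam \cite{Put}.

Our results are confined to gentle algebras, because the commutativity on which they rest fails in general. We do not describe the complement of the fan of an arbitrary algebra. In particular we do not resolve Demonet's conjecture that this complement, when nonempty, contains a lattice point (see \cite{MP}).

\subsection*{Structure of the paper}

Sections~\ref{sec:bg} and~\ref{sec:bg2} state the results we cite. Section~\ref{sec:leaves} defines leaves and describes how they fill $X_\theta$, and Section~\ref{sec:alg} matches them with the flow algorithm. Section~\ref{sec:op} solves the moment map equation. Section~\ref{sec:K} computes K-theory, and Section~\ref{sec:example} works out an example.

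\section{Background on Gentle Algebras and Flows}\label{sec:bg}

\subsection{Fringed quivers and corners}

Throughout, $\Lambda=\CC Q/I$ is a finite-dimensional gentle algebra with vertex set $V$ and arrow set $Q_1$. Paths are read from left to right. The fringed quiver $\tL$ is obtained by attaching \emph{fringe arrows} until each $v\in V$ has two incoming arrows, two outgoing arrows and two relations \cite{PPP}. We write $E$ for its set of arrows.

We call the two relations through $v$ the \emph{corners} of $v$. An arrow with head $v$ is the first arrow of exactly one corner of $v$, and an arrow with tail $v$ is the second arrow of exactly one. The letter $\alpha$ \emph{departs} from the corner in which $\alpha$ is second and \emph{arrives} at the corner in which $\alpha$ is first. For the letter $\alpha^{-1}$ the two are exchanged. A finite or infinite walk $\cdots\alpha_j^{\e_j}\alpha_{j+1}^{\e_{j+1}}\cdots$ is then a \emph{string} exactly when, at each intermediate vertex, it arrives at one corner and departs from the other.

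We use the terms band, route, trail, clique and bundle as in \cite{Ber}. Thus a route is a string joining two fringe vertices, a trail is a route or a band, a bundle is a set of pairwise compatible trails, and a clique is a bundle of routes. Cliques of bending routes correspond to basic $\tau$-rigid pairs, and $\g(p)$ denotes the g-vector of a trail $p$.

Since $\Lambda$ is finite-dimensional, every arrow lies on a straight route, which visits each vertex at most twice. For the same reason every band and every infinite string has both direct and inverse letters. A string of positive length differs from its inverse. The cyclic word of a band is preserved by no nontrivial rotation and by no reflection. The indecomposable modules are the string and band modules \cite{BR}.

\subsection{The flow algorithm}

A \emph{flow} is a function $F:E\to\R_{\geq0}$ with $F(\gamma)+F(\delta)=F(\beta)+F(\alpha')$ whenever $\gamma\delta$ and $\beta\alpha'$ are the two corners of a vertex $v$. Its weight $\phi(F)\in\R^V$ has as $v$-coordinate half of the outflow minus the inflow. In the notation above, this is
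\begin{equation}\label{eq:phi}
	\phi(F)_v=F(\alpha')-F(\gamma).
\end{equation}
The indicator vector $\mathcal I(p)$ of a trail is a flow of weight $\g(p)$, and straight routes have weight zero.

An \emph{arrow-flow} is a pair $(\alpha^\e,C)$ with $0\leq C\leq F(\alpha)$. Suppose that $\alpha^\e$ arrives at the corner $\gamma\delta$ of $v$, and let $\beta\alpha'$ be the other corner. Put $C'=C$ if $\e=1$ and $C'=C+F(\gamma)$ if $\e=-1$. The flow algorithm takes the step
\begin{equation}\label{eq:for}
	\For(\alpha^\e,C)=\begin{cases}(\alpha',C')&\text{if }C'<F(\alpha'),\\(\beta^{-1},C'-F(\alpha'))&\text{if }C'>F(\alpha').\end{cases}
\end{equation}
Equality is settled by a rule which we will not need. Iterating $\For$ and its inverse produces a route, a band or an irrational string $p^F_{(\alpha^\e,C)}$.

\begin{thm}[{\cite[\S5, \S\S7--9]{Ber}}]\label{thm:ber}
Every weight is $\phi(F)$ for some flow $F$. For any flow $F$ the following hold.
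\begin{enumerate}
\item The trails produced by the algorithm form a finite bundle. Each such trail $p$ has a coefficient $a_p\geq0$ such that $\{C:p^F_{(\alpha,C)}=p\}$ has measure $a_p\mathcal I(p)(\alpha)$ for every $\alpha\in E$.
\item If $F$ is a positive combination of the trails of a bundle, then this combination is $\sum_pa_p\mathcal I(p)$, with the zero terms omitted.
\item The \emph{canonical vortex} $G_F=F-\sum_{p\text{ route}}a_p\mathcal I(p)$ is a flow which vanishes on fringe arrows. The bending routes with $a_p>0$, and their coefficients, depend only on $\phi(F)$.
\end{enumerate}
\end{thm}

For $\theta=\phi(F)$ we write $K(\theta)$ for the clique of bending routes in (3), and we put
\[\theta^{\rig}=\sum_{p\in K(\theta)}a_p\g(p)=\theta-\phi(G_F).\]
This decomposition of $\theta$ is the one defining the vortex dissection. A weight \emph{lies in the bundle subdivision} if it is a nonnegative combination of the g-vectors of a bundle. It lies in the g-vector fan if the bundle can be taken to be a clique.

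\subsection{Stability}

Write $\theta(M)=\sum_v\theta_v\dim M_v$. A finite-dimensional module $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(M')\leq0$ for all submodules $M'$. It is \emph{$\theta$-stable} if moreover $M\neq0$ and the inequality is strict for $0\neq M'\neq M$.

\begin{lemma}[\cite{AIR,Jas,BST}]\label{lem:jasso}
Let $K$ be a clique of $r$ bending routes and let $\eta$ be a positive combination of their g-vectors. There are exactly $n-r$ isomorphism classes $S_1,\dots,S_{n-r}$ of $\eta$-stable modules. The map $\Z^V\to\Z^{n-r}$ given by $g\mapsto(g(S_j))_j$ is surjective, and its kernel is generated by the $\g(p)$ with $p\in K$.
\end{lemma}
\begin{proof}
The $\eta$-semistable modules form the perpendicular category $\mathcal W$ of the $\tau$-rigid pair given by $K$ \cite[\S3]{BST}. Let $T$ be the module part of the Bongartz completion of this pair, with new summands $T_1,\dots,T_{n-r}$. By \cite{Jas}, $\Hom(T,-)$ is an equivalence from $\mathcal W$ to the modules over the quotient of $\End T$ by the idempotent of the old summands. So the simple objects $S_j$ of $\mathcal W$ satisfy $\dim\Hom(T_i,S_j)=\delta_{ij}$. Since $S_j$ is generated by $T$, this dimension equals $\g(T_i)(S_j)$. The $\g(p)$ vanish on $\mathcal W$, and together with the $\g(T_i)$ they form a basis of $\Z^V$ \cite[Theorem 5.1]{AIR}.
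\end{proof}

\section{Background on Partial Actions}\label{sec:bg2}

\subsection{Systems of isometries}

We use the following form of Imanishi's theorem.

\begin{thm}[{\cite[Theorem 3.1]{GLP}}]\label{thm:imanishi}
Let $D$ be a finite disjoint union of compact intervals. Take finitely many isometries between closed subintervals of $D$, restrict each to the interior of its domain, and consider the orbits of the pseudogroup they generate. There is a finite invariant set $Z\supseteq\partial D$ such that $D\setminus Z$ is a finite disjoint union of open invariant sets, in each of which either every orbit is finite or every orbit is dense.
\end{thm}

\subsection{Crossed products}

Let $X$ be a locally compact, second countable Hausdorff space. Let $\sigma_\alpha:D_\alpha\to R_\alpha$ be finitely many homeomorphisms between open subsets of $X$. Composing them along reduced words $w$ defines a partial action $w\mapsto\sigma_w$ of the free group $\FF$ on the indices.

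A \emph{covariant representation} consists of a spectral measure $P$ on $X$ and partial isometries $U_\alpha$ with
\begin{equation}\label{eq:cov}
	U_\alpha^*U_\alpha=P(D_\alpha),\qquad U_\alpha P(S)U_\alpha^*=P(\sigma_\alpha S)\quad\text{for all Borel }S\subseteq D_\alpha.
\end{equation}
Write $\pi(f)=\int f\,dP$. Covariant representations are the same as nondegenerate representations of the full crossed product $C_0(X)\rtimes\FF$. The image of the crossed product is generated by $\pi(C_0(X))$ and the operators $U_\alpha\pi(f)$ with $f\in C_c(D_\alpha)$. See \cite{McC,Exel}.

\begin{thm}\label{thm:cstar}
In this situation the following hold.
\begin{enumerate}
\item For every open invariant $O\subseteq X$ there is an exact sequence
\[0\to C_0(O)\rtimes\FF\to C_0(X)\rtimes\FF\to C_0(X\setminus O)\rtimes\FF\to0.\]
\item If the action is free, every orbit is dense, and $C_0(X)\rtimes\FF$ is nuclear, then $C_0(X)\rtimes\FF$ is simple.
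\item There is a cyclic exact sequence
\[\cdots\to\bigoplus_\alpha K_i(C_0(D_\alpha))\xrightarrow{\ \partial\ }K_i(C_0(X))\to K_i(C_0(X)\rtimes\FF)\to\bigoplus_\alpha K_{i+1}(C_0(D_\alpha))\to\cdots.\]
On the summand $\alpha$, the map $\partial$ is the difference of the maps induced by the inclusion of $D_\alpha$ and by $\sigma_\alpha$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 22.9]{Exel}, and part (3) is McClanahan's sequence \cite{McC}. For (2), the crossed product is the full $C^*$-algebra of an \'etale groupoid \cite{Aba}, which is here principal and minimal. The reduced algebra is a quotient of the full one and so is nuclear. Hence the groupoid is amenable and the two algebras agree \cite[\S5.6]{BO}. The reduced algebra is simple by \cite[II.4.6]{Ren}.

\section{Leaves}\label{sec:leaves}

From now on we fix a weight $\theta$ and put $N=2\sum_v|\theta_v|$.

\subsection{The flux graph}

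\begin{defn}
For $v\in V$ with corners $c$ and $c'$, let $L_v$ be the line of pairs $x=(x(c),x(c'))\in\R^2$ with $x(c)+x(c')=\theta_v$. We measure length on $L_v$ by either coordinate, and we put $L=\bigsqcup_vL_v$. For a corner $c=\alpha\beta$ of $v$, define functions on $L_v$ by
\[r_\alpha(x)=\max(-x(c),0),\qquad s_\beta(x)=\max(x(c),0),\]
and extend them by zero to $L$. The sets $D_\alpha=\{s_\alpha>0\}$ and $R_\alpha=\{r_\alpha>0\}$ are open rays. For $\alpha\in Q_1$, let $\sigma_\alpha:D_\alpha\to R_\alpha$ be the isometry with $r_\alpha\circ\sigma_\alpha=s_\alpha$.
\end{defn}

\begin{defn}
The \emph{flux graph} $\Gamma$ has point set $L$. For each $\alpha\in E$ and $y>0$ it has an edge $(\alpha,y)$ from $s_\alpha^{-1}(y)$ to $r_\alpha^{-1}(y)$. We call $y$ the \emph{flux} of the edge. If $\alpha$ is a fringe arrow, then the edge has one loose end and we call it a \emph{fringe edge}.

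A \emph{leaf} is a connected component of $\Gamma$ with no fringe edge. We write $X=X_\theta$ for the set of points lying on leaves.
\end{defn}

A point $x$ meets one end of an edge for each corner $c$ with $x(c)\neq0$, and no others. So every leaf is a finite path (possibly a single point), a cycle or an infinite path. We call these \emph{finite leaves}, \emph{cycles} and \emph{infinite leaves}. All walks in $\Gamma$ will be taken without backtracking, so they spell strings. When a walk crosses the edge $(\alpha,y)$ and spells the letter $\alpha^\e$, we call $z=\e y$ its \emph{signed flux}.

\begin{lemma}\label{lem:slide}
Let $w=\cdots\alpha_j^{\e_j}\alpha_{j+1}^{\e_{j+1}}\cdots$ be a string of $\tL$ with at least one letter, and let $v_j$ be the vertex between letters $j$ and $j+1$. Taking signed fluxes is a bijection from the walks in $\Gamma$ which spell $w$ to the sequences $(z_j)$ satisfying
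\begin{equation}\label{eq:rec}
	z_{j+1}=z_j+\theta_{v_j}\qquad\text{and}\qquad\e_jz_j>0.
\end{equation}
\end{lemma}
\begin{proof}
An edge crossed with signed flux $z$ starts at the point whose coordinate at the departure corner is $z$. It ends at the point whose coordinate at the arrival corner is $-z$. Consecutive letters use different corners of $v_j$, so consecutive edges meet exactly when $-z_j+z_{j+1}=\theta_{v_j}$.
\end{proof}

In particular we may \emph{slide} a walk by adding one constant to all the $z_j$, provided that no $z_j$ vanishes or changes sign.

\begin{lemma}\label{lem:compact}
Every edge of a leaf has flux at most $N$. The set $X$ is compact, and there are at most $n$ finite leaves.
\end{lemma}
\begin{proof}
Suppose $y>N$, and follow the straight route from $\alpha$ to the fringe. The recursion \eqref{eq:rec}, started at $y$, stays positive along it. So $(\alpha,y)$ is connected to a fringe edge. This proves the first claim and shows that $X$ is bounded. A finite walk to a fringe edge survives small slides, so $L\setminus X$ is open. Finally, there are $2n$ pairs $(x,c)$ with $x(c)=0$, and each finite leaf contains two of them.
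\end{proof}

Leaves are the pieces from which semistable strings are built. For a finite string $u$, let $\theta(u)$ be the sum of $\theta$ over its vertices. A finite substring $u$ of a string $w$ is a \emph{bottom} substring if every arrow of $w$ adjacent to $u$ points toward it, and a \emph{top} substring if every such arrow points away from it.

\begin{prop}\label{prop:HK}
The following are equivalent for a finite or infinite string $w$ of $\Lambda$.
\begin{enumerate}
\item We have $\theta(u)\leq0$ for all finite bottom substrings $u$, and $\theta(u)\geq0$ for all finite top substrings $u$.
\item Some set of letters can be deleted from $w$ so that each remaining piece is spelled by a whole leaf. Here a cycle is understood to be traversed infinitely often in both directions.
\end{enumerate}
\end{prop}
\begin{proof}
Give an index to each letter of $w$, and an extra index to each end that $w$ has. Choose numbers $S_j$ with $S_{j+1}=S_j+\theta_{v_j}$. Then the substring between indices $j<k$ has value $S_k-S_j$. Call direct letters \emph{upper} and inverse letters \emph{lower}, and call the ends both. Condition (1) says that $S_j\geq S_k$ whenever $j$ is upper and $k$ is lower. Both kinds of index occur. So (1) holds exactly when, for some $s$, the number $z_j=S_j-s$ is nonnegative at upper indices and nonpositive at lower ones.

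Given such $z$, delete the letters with $z_j=0$. By Lemma~\ref{lem:slide} each piece is spelled by a walk whose ends, if any, have a zero coordinate. This walk is a whole leaf. Conversely, given (2), use the signed fluxes of the leaves and put $z_j=0$ at the deleted letters and the ends.
\end{proof}

\subsection{Families of leaves}

Let $X^{\fin}$ be the finite set of points on finite leaves.

\begin{prop}\label{prop:decomp}
There is a finite decomposition
\[X=X^{\fin}\sqcup\bigsqcup_BO_B\sqcup\bigsqcup_jY_j\]
into unions of leaves with the following properties.
\begin{enumerate}
\item Each $O_B$ and each $Y_j$ is a finite union of open intervals with endpoints in $X^{\fin}$.
\item The index $B$ runs over the bands spelled by cycles, and $O_B$ is the union of the cycles spelling $B$. It consists of $|B|$ disjoint intervals, where $|B|$ is the length of $B$. The letters of $B$ carry these onto one another cyclically, and their composite is the identity.
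\item Every leaf in $Y_j$ is infinite and dense in $Y_j$.
\end{enumerate}
In particular, $X$ is a finite union of compact intervals, some of which may be points.
\end{prop}
\begin{proof}
By \eqref{eq:rec}, the sum of $\theta$ around a cycle is zero. If its word were a proper power $u^m$, then the sum over one period would also be zero, and the walk would close up after $u$. So the word is a band $B$.

By Lemma~\ref{lem:slide}, the closed walks spelling $B$ are the slides of one of them. They are parametrized by an open interval, which is bounded since $B$ has letters of both signs. As the parameter varies, each of the $|B|$ points of the walk sweeps out an open interval. These intervals are disjoint, because a common point would give a nontrivial symmetry of the cyclic word $B$. At either end of the parameter interval some fluxes become zero, and the walk falls apart into finite leaves. This proves (2), and (1) for $O_B$.

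If the flux of the letter $\alpha^{\pm1}$ becomes zero in this way, then $(\alpha,y)$ lies on a cycle spelling $B$ for all small $y$. A given arrow has this property for at most one band. So only finitely many bands occur.

Now apply Theorem~\ref{thm:imanishi} to the maps $\sigma_\alpha$ on the closures of the intervals $\{0<s_\alpha<N+1\}$, with $D\subset L$ large. By Lemma~\ref{lem:compact}, the orbit of a point of $X$ is its leaf. An infinite leaf therefore lies in one of finitely many open sets $Y_j$ in which all orbits are dense. Since $X$ is closed, $Y_j\subseteq X$. The set $Y_j$ is a union of components of $D\setminus Z$, so its endpoints are points of $X$ with finite orbits. They cannot lie in an open set $O_B$, so they lie in $X^{\fin}$.
\end{proof}

The next lemma says that infinite leaves have weak edges at bounded distances from one another.

\begin{lemma}\label{lem:weak}
For each $\delta>0$ there is a bound on the length of the walks in $Y_j$ all of whose edges have flux greater than $\delta$.
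\end{lemma}
\begin{proof}
Suppose not. A diagonal argument and Lemma~\ref{lem:slide} give a two-sided infinite walk in the closure of $Y_j$ with all fluxes in $[\delta,N]$. Choose positions $i<k$ with the same letter such that $d=z_k-z_i$ satisfies $|d|<\delta$. We may slide the whole walk by $d$. A two-sided walk is determined by one of its directed edges, so the result is the original walk shifted by $k-i$. Thus $z_{m+k-i}=z_m+d$ for all $m$. The fluxes are bounded, so $d=0$ and the walk runs around a cycle. But the closure of $Y_j$ meets no cycle, by Proposition~\ref{prop:decomp}.
\end{proof}

\section{Leaves and the Flow Algorithm}\label{sec:alg}

For $\alpha\in E$, put
\[G_\theta(\alpha)=\Leb\{y>0:(\alpha,y)\text{ is an edge of a leaf}\}.\]
Call a flow $F$ \emph{large} if $F(\alpha)>N$ for all $\alpha$. Adding straight routes makes any flow large without changing its weight. The next result justifies calling $G_\theta$ the \emph{canonical vortex of $\theta$}.

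\begin{prop}\label{prop:dictionary}
If $F$ is a large flow of weight $\theta$, then $G_F=G_\theta$. Moreover:
\begin{enumerate}
\item $\theta$ lies in the g-vector fan if and only if $X$ is finite;
\item $\theta$ lies in the bundle subdivision if and only if there is no infinite leaf.
\end{enumerate}
\end{prop}
\begin{proof}
Assign to the arrow-flow $(\alpha^\e,C)$ the number $z=F(\alpha)-C$ if $\e=1$, and $z=-C$ if $\e=-1$. Then $\e z\geq0$. In the notation of \eqref{eq:for} we have $z=F(\gamma)-C'$ for either sign. In either branch, the next arrow-flow is assigned $F(\alpha')-C'$, which is $z+\theta_v$ by \eqref{eq:phi}. So the algorithm obeys the recursion \eqref{eq:rec}, and it walks along $\Gamma$ as long as it does not meet $z=0$.

Only finitely many components of $\Gamma$ contain a point with a zero coordinate, and each is countable. Hence for all but countably many $y\in(0,F(\alpha))$, the string $p^F_{(\alpha,F(\alpha)-y)}$ is spelled by the component of $(\alpha,y)$. Since $F$ is large, this range of $y$ includes every edge of every leaf.

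A cycle gives a band. An infinite leaf gives an irrational string, because a walk with a periodic word and bounded fluxes is closed. It remains to consider components with a fringe edge. By Theorem~\ref{thm:ber} (1) and (3), almost every arrow-flow on a fringe arrow gives a route. The edges connected to the exceptional ones lie in countably many isometric images of a null set. So almost every edge under consideration which is not on a leaf gives a route.

Theorem~\ref{thm:ber} (1) now shows that $G_F=G_\theta$. It also shows that
\[F(\alpha)-\sum_{p\text{ trail}}a_p\mathcal I(p)(\alpha)=\Leb\{y:(\alpha,y)\text{ is an edge of an infinite leaf}\}.\]
The sets $O_B$ and $Y_j$ are open in $L$. So $G_F=0$ exactly when $X$ is finite, and $F=\sum_pa_p\mathcal I(p)$ exactly when there is no infinite leaf. Applying $\phi$ gives the ``if'' parts of (1) and (2).

Conversely, suppose that $\theta$ is a nonnegative combination of the g-vectors of a clique or a bundle. Take $F$ to be the same combination of indicator vectors, plus enough straight routes to make it large. Straight routes are compatible with every trail, so Theorem~\ref{thm:ber} (2) applies. It gives $G_F=0$ in the first case and $F=\sum_pa_p\mathcal I(p)$ in the second.
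\end{proof}

\section{Operator Flows}\label{sec:op}

\subsection{Solving the moment map equation}

\begin{defn}
An \emph{operator flow of weight $\theta$} consists of a Hilbert space $H=\bigoplus_{v\in V}H_v$ and bounded operators $T_\alpha:H_{t(\alpha)}\to H_{h(\alpha)}$ for $\alpha\in Q_1$, such that \eqref{eq:moment} holds and $T_\beta T_\alpha=0$ whenever $\alpha\beta\in I$. We write $\A_\theta$ for the universal $C^*$-algebra generated by projections $e_v$ with sum $1$ and elements $t_\alpha=e_{h(\alpha)}t_\alpha e_{t(\alpha)}$ subject to these relations. The zero algebra is allowed.
\end{defn}

Irreducibility and equivalence of operator flows refer to the corresponding $*$-representations. The maps $\sigma_\alpha$ restrict to homeomorphisms $D_\alpha\cap X\to R_\alpha\cap X$, and so define a partial action on $X$ of the free group $\FF$ on $Q_1$.

\begin{thm}\label{thm:crossed}
Every operator flow satisfies $\|T_\alpha\|^2\leq N$, so $\A_\theta$ exists. The formula $T_\alpha=U_\alpha\pi(\sqrt{s_\alpha})$ is a bijection from covariant representations on $X$ to operator flows of weight $\theta$. It induces an isomorphism $\A_\theta\cong C(X)\rtimes\FF$.
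\end{thm}
\begin{proof}
Take an operator flow, and put $T_\alpha=0$ for fringe arrows. For a corner $c=\alpha\beta$ of $v$, consider the self-adjoint operator
\[A_c=T_\beta^*T_\beta-T_\alpha T_\alpha^*\]
on $H_v$. The two terms are positive, and their product is zero since $T_\beta T_\alpha=0$. So they are the positive and negative parts of $A_c$. If $c'$ is the other corner of $v$, then \eqref{eq:moment} says that $A_c+A_{c'}=\theta_v$. Hence $A_c$ and $A_{c'}$ commute, and their joint spectral measure lives on $L_v$. Summing over $v$ gives a compactly supported spectral measure $P$ on $L$ with
\[T_\alpha^*T_\alpha=\pi(s_\alpha),\qquad T_\alpha T_\alpha^*=\pi(r_\alpha).\]

For $\alpha\in Q_1$, let $T_\alpha=U_\alpha\pi(\sqrt{s_\alpha})$ be the polar decomposition. Then $U_\alpha^*U_\alpha=P(D_\alpha)$. Also $U_\alpha f(T_\alpha^*T_\alpha)U_\alpha^*=f(T_\alpha T_\alpha^*)$ for every bounded Borel function $f$ with $f(0)=0$. Since $s_\alpha$ and $r_\alpha$ are coordinates on $D_\alpha$ and $R_\alpha$, this is \eqref{eq:cov}.

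The rays are open, so the support of $P$ is invariant under every $\sigma_\alpha^{\pm1}$. It misses the rays of the fringe arrows, since those arrows act by zero. So it is a union of leaves, and we have a covariant representation on $X$. The norm bound follows from Lemma~\ref{lem:compact}.

Conversely, take a covariant representation on $X$. Put $H_v=P(L_v\cap X)H$ and define $T_\alpha$ by the formula in the statement. Then $T_\alpha^*T_\alpha=\pi(s_\alpha)$ and $T_\alpha T_\alpha^*=\pi(r_\alpha)$. For a relation $\alpha\beta$ we have $r_\alpha s_\beta=0$, so $T_\beta T_\alpha=0$. The functions $r_\alpha$ and $s_\alpha$ of fringe arrows vanish on $X$, so the identity $x(c)+x(c')=\theta_v$ gives \eqref{eq:moment}.

The two constructions are mutually inverse. They also generate the same $C^*$-algebra of operators. Indeed, the vertex projections and the $A_c$ generate $\pi(C(X))$, and $U_\alpha\pi(f)=T_\alpha\pi(f/\sqrt{s_\alpha})$ for $f\in C_c(D_\alpha\cap X)$. In the other direction, $\sqrt{s_\alpha}$ is a uniform limit on $X$ of such functions $f$. These formulas do not depend on the representation, so the two universal algebras are isomorphic.
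\end{proof}

\begin{example}\label{ex:leafrep}
A leaf $\ell$ gives an operator flow $H_\ell$ with orthonormal basis $(\xi_x)_{x\in\ell}$, in which
\[T_\alpha\xi_x=\sqrt{s_\alpha(x)}\,\xi_{\sigma_\alpha x}\quad\text{for }x\in D_\alpha\]
and $T_\alpha\xi_x=0$ otherwise. An operator commuting with $P$ is diagonal. If it also commutes with the $U_\alpha$, then it is scalar, as $\ell$ is connected. So $H_\ell$ is irreducible. The atoms of $P$ are the points of $\ell$, so different leaves give inequivalent operator flows.
\end{example}

\begin{cor}\label{cor:spectrum}
For $\alpha\in Q_1$, the spectrum of $t_\alpha^*t_\alpha$ has Lebesgue measure $G_\theta(\alpha)$.
\end{cor}
\begin{proof}
By Example~\ref{ex:leafrep}, the algebra $C(X)$ embeds in $\A_\theta$. So the spectrum is $s_\alpha(X)$.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\subsection{The ideals of $\A_\theta$}

We write $|\ell|$ for the number of points of a finite leaf $\ell$.

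\begin{thm}\label{thm:structure}
In the notation of Proposition~\ref{prop:decomp}, put $\mathcal J_j=C_0(Y_j)\rtimes\FF$. There is an exact sequence
\[0\longrightarrow\bigoplus_BM_{|B|}\big(C_0(\CC^\times)\big)\oplus\bigoplus_j\mathcal J_j\longrightarrow\A_\theta\longrightarrow\bigoplus_{\ell\text{ finite}}M_{|\ell|}(\CC)\longrightarrow0.\]
Each $\mathcal J_j$ is simple, is an inductive limit of subhomogeneous algebras, and is not of type I. The algebra $\A_\theta$ is nuclear.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:cstar} (1) to $O=X\setminus X^{\fin}$. The crossed product of a finite disjoint union of open invariant sets is the direct sum of their crossed products. So we may treat the pieces one at a time.

\emph{Finite leaves.} A finite leaf $\ell$ is a path. In a covariant representation on $\ell$, the operators $U_\alpha$ identify the spaces $P(\{x\})H$ along this path and generate a system of matrix units. So the crossed product is $M_{|\ell|}(\CC)$.

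\emph{Bands.} Let $O_1,\dots,O_m$ be the intervals of $O_B$, where $m=|B|$. In a covariant representation on $O_B$, the letters of $B$ give unitaries $P(O_i)H\to P(O_{i+1})H$, with indices modulo $m$. Use the first $m-1$ of them to identify all these spaces with $P(O_1)H$. The last one becomes a unitary $W$ commuting with $C_0(O_1)$, and every such unitary occurs. The image of the crossed product is the closed span of the matrices with entries $\pi(f)W^k$, for $f\in C_0(O_1)$ and $k\in\Z$. So the crossed product is $M_m(C_0(O_1\times S^1))$, and $O_1\times S^1$ is homeomorphic to $\CC^\times$.

\emph{Infinite leaves.} Represent $\mathcal J_j$ faithfully and nondegenerately. For $\delta>0$, let $\mathcal J^\delta$ be the $C^*$-subalgebra generated by $\pi(C_0(Y_j))$ and the operators $U_\alpha\pi(f)$ with $f\in C_c(Y_j\cap\{s_\alpha>\delta\})$. These subalgebras increase as $\delta$ decreases, and their union is dense.

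Delete from $Y_j$ all edges of flux at most $\delta$. By Lemma~\ref{lem:weak}, what remains is a union of paths with at most $m$ points, for some $m$. Choose an orientation of each of the finitely many strings spelled by these paths. Partition $Y_j$ into finitely many Borel sets according to the string containing a point and the position of the point in it. As for finite leaves, the operators $U_\alpha P(\{s_\alpha>\delta\})$ identify the sets belonging to one string. So $\mathcal J^\delta$ is contained in a finite direct sum of matrix algebras of size at most $m$ over commutative von Neumann algebras. Thus $\mathcal J^\delta$ is subhomogeneous, and $\mathcal J_j$ is nuclear.

The leaves in $Y_j$ are paths, so the action is free. They are dense in $Y_j$, so $\mathcal J_j$ is simple by Theorem~\ref{thm:cstar} (2). Each leaf is countable, so $Y_j$ contains a continuum of leaves. By Example~\ref{ex:leafrep}, these give inequivalent irreducible representations of the ideal $\mathcal J_j$. A simple algebra of type I has only one irreducible representation, so $\mathcal J_j$ is not of type I.

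Finally, $\A_\theta$ is an extension of nuclear algebras and so is nuclear.
\end{proof}

\begin{cor}\label{cor:regions}
The algebra $\A_\theta$ is finite-dimensional if and only if $\theta$ lies in the g-vector fan. If $\theta$ lies in the bundle subdivision, then its irreducible operator flows have bounded dimension. Otherwise $\A_\theta$ is not of type I, and it has a continuum of inequivalent irreducible representations of infinite dimension.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:structure}, the algebra is finite-dimensional exactly when $X=X^{\fin}$. If there is no $Y_j$, then every irreducible representation has dimension $|B|$ or $|\ell|$. If there is one, then the ideal $\mathcal J_j$ is not of type I, and its leaves give the required representations. Now apply Proposition~\ref{prop:dictionary}.
\end{proof}

\subsection{Stable modules}

We will need the following case of King's correspondence. Since our weight is real, we include a proof.

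\begin{lemma}\label{lem:stable}
If $X$ is finite, then $\ell\mapsto H_\ell$ is a bijection from leaves to isomorphism classes of $\theta$-stable modules.
\end{lemma}
\begin{proof}
All leaves are finite by Proposition~\ref{prop:decomp}, and $H_\ell$ is the module of the string spelled by $\ell$. Let $q$ be the orthogonal projection onto a submodule $M'$. Multiplying \eqref{eq:moment} by $q$ and taking traces gives
\[\theta(M')=-\sum_\alpha\|qT_\alpha(1-q)\|_{\mathrm{HS}}^2.\]
The right side vanishes exactly when $q$ commutes with every $T_\alpha$. By irreducibility this means $q=0$ or $q=1$, so $H_\ell$ is stable. The signed fluxes of a finite leaf are the values of $\theta$ on the initial segments of its string. So the string determines the leaf, and the map is injective.

Conversely, a stable module is a string or band module. The string of a stable string module satisfies Proposition~\ref{prop:HK} (1). No letter can be deleted in (2), since the piece on one side of it would be a proper nonzero submodule of value zero. So the string is spelled by a leaf.

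Suppose that a band module is stable. The partial sums $S_j$ of $\theta$ along its band are periodic. The segment from a direct letter $j$ to an inverse letter $k$ less than one period later gives a proper nonzero submodule, so $S_k<S_j$. Hence $z_j=S_j-s$ satisfies \eqref{eq:rec} for a suitable $s$. This gives a cycle, which is impossible.
\end{proof}

\section{K-theory and the Vortex Dissection}\label{sec:K}

We compute K-theory by shrinking each interval of $X$ to a point. We will see that this replaces $\theta$ with $\theta^{\rig}$.

\begin{defn}
Let $\mathcal G$ be the finite graph whose vertices are the connected components $J$ of $X$, with an edge labelled $\alpha$ from $J$ to $\sigma_\alpha J$ whenever $\alpha\in Q_1$ and $J\subseteq D_\alpha$.
\end{defn}

Here $\sigma_\alpha J$ is a compact component of the open subset $R_\alpha\cap X$ of $X$, so it is a component of $X$.

\begin{lemma}\label{lem:collapse}
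The graph $\mathcal G$ is isomorphic to the union of the leaves of $\theta^{\rig}$. The isomorphism sends the components in $L_v$ to points on the line of $v$.
\end{lemma}
\begin{proof}
Let $\mu$ be the restriction of Lebesgue measure to $L\setminus X$. For a corner $c$ of $v$, let $o_c\in L_v$ be the point with $o_c(c)=0$. For $x\in L_v$ put
\[\kappa(x)(c)=\operatorname{sign}(x(c))\cdot\mu([o_c,x]).\]
The two coordinates of $L_v$ increase in opposite directions, so $\kappa(x)(c)+\kappa(x)(c')$ does not depend on $x$. To find this constant, write $c=\beta\alpha'$ and $c'=\gamma\delta$, and take $x(c)$ very large. Then
\[\kappa(x)(c)=x(c)-G_\theta(\alpha'),\qquad\kappa(x)(c')=x(c')+G_\theta(\gamma).\]
By \eqref{eq:phi} and Proposition~\ref{prop:dictionary}, the sum is $\theta_v-\phi(G_\theta)_v=\theta^{\rig}_v$.

Thus $\kappa$ maps $L_v$ monotonically onto the corresponding line for $\theta^{\rig}$. Its fibres are the components of $X$ and the single points outside $X$. Each $\sigma_\alpha$ is an isometry of rays preserving $X$, so it preserves $\mu$. Hence $s_\alpha(\kappa x)=r_\alpha(\kappa\sigma_\alpha x)$ for all $x\in D_\alpha$.

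If $x\notin X$, then the coordinates of $\kappa(x)$ have the same signs as those of $x$, because $X$ is closed. So a walk from $x$ to a fringe edge is sent to a walk from $\kappa(x)$ to a fringe edge, and $\kappa(x)$ is not on a leaf.

If $J$ is a component of $X$ in $L_v$, then $\kappa(J)(c)\neq0$ exactly when $o_c\notin J$. In that case $J$ lies inside one of the two rays starting at $o_c$. The arrow of this ray is not a fringe arrow, since $J\subseteq X$. So the edges at the points $\kappa(J)$ are exactly the edges of $\mathcal G$, and these points make up the leaves of $\theta^{\rig}$.
\end{proof}

\begin{thm}\label{thm:K}
We have $K_1(\A_\theta)=0$. The map $\Z^V\to K_0(\A_\theta)$ which sends the $v$-th basis vector to $[e_v]$ is surjective, and its kernel is generated by the $\g(p)$ with $p\in K(\theta)$. In particular, $K_0(\A_\theta)$ is free of rank $n-|K(\theta)|$.
\end{thm}
\begin{proof}
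The space $X$ is a finite union of compact intervals. So $K_1(C(X))=0$, and $K_0(C(X))$ is free on the vertices of $\mathcal G$. A component of $D_\alpha\cap X$ is either a component of $X$ or a half-open interval, and the latter has trivial K-theory. So $K_1(C_0(D_\alpha\cap X))=0$, and $K_0(C_0(D_\alpha\cap X))$ is free on the edges of $\mathcal G$ labelled $\alpha$. The map $\partial$ of Theorem~\ref{thm:cstar} (3) is, up to sign, the boundary map of $\mathcal G$. By Theorem~\ref{thm:crossed} we obtain
\[K_0(\A_\theta)\cong H_0(\mathcal G;\Z),\qquad K_1(\A_\theta)\cong H_1(\mathcal G;\Z).\]

By Lemmas~\ref{lem:collapse} and~\ref{lem:stable}, the graph $\mathcal G$ is a disjoint union of paths, one for each $\theta^{\rig}$-stable module $S_j$. So $H_1(\mathcal G;\Z)=0$, and $H_0(\mathcal G;\Z)$ is free on the $S_j$. The projection $e_v$ is the indicator function of $X\cap L_v$, so its class is $(\dim(S_j)_v)_j$. The map in the statement is therefore $g\mapsto(g(S_j))_j$, and Lemma~\ref{lem:jasso} finishes the proof.
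\end{proof}

\begin{cor}\label{cor:zero}
We have $\A_\theta=0$ if and only if $\theta$ is interior to a maximal cone of the g-vector fan.
\end{cor}
\begin{proof}
The algebra vanishes exactly when $\mathcal G$ is empty, which by the last proof means that $|K(\theta)|=n$. In that case $X$ is empty, so $G_\theta=0$ and $\theta=\theta^{\rig}$ is a positive combination of the g-vectors of $n$ compatible bending routes. Conversely, such a combination has $|K(\theta)|=n$ by Theorem~\ref{thm:ber} (2).
\end{proof}

\section{An Irrational Example}\label{sec:example}

We return to the double Kronecker algebra of \cite[\S10]{Ber}. It has arrows $e_2,f_2:1\to2$ and $e_3,f_3:2\to3$, with relations $e_2f_3$ and $f_2e_3$. Take $\theta=(b,c-b,-c)$ with $b,c>0$.

The points of $L_1$ with no fringe edge form an interval of length $b$, on which $s_{e_2}+s_{f_2}=b$. Those of $L_3$ form an interval of length $c$, on which $r_{e_3}+r_{f_3}=c$. On $L_2$ use the coordinate $x=s_{e_3}-r_{f_2}$. All the edges at $x$ lead into these two intervals exactly when $-b\leq x\leq c$. So $X$ consists of three intervals, and
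\[G_\theta(e_2)=G_\theta(f_2)=b,\qquad G_\theta(e_3)=G_\theta(f_3)=c.\]
Hence $\theta^{\rig}=0$, and $K_0(\A_\theta)=\Z^3$ for all $b$ and $c$.

The endpoints $x=c$ and $x=-b$ lie on the finite leaves $e_2e_3$ and $f_2f_3$. Start at any other $x\neq0$ and depart from the corner $f_2e_3$. The walk returns to $L_2$ at
\[x\longmapsto\begin{cases}x+c&\text{if }x<0,\text{ after spelling }f_2^{-1}e_2,\\x-b&\text{if }x>0,\text{ after spelling }e_3f_3^{-1}.\end{cases}\]
This is the rotation by $c$ of the circle $\R/(b+c)\Z$ with one point removed.

Suppose first that $b$ and $c$ are coprime integers. Then the non-integral values of $x$ lie on the cycles of a single band, and $\A_\theta$ is of type I.

Now suppose that $b/c$ is irrational. Then all leaves other than $e_2e_3$ and $f_2f_3$ are infinite, and they form one minimal family. We obtain an exact sequence
\[0\longrightarrow\mathcal J\longrightarrow\A_\theta\longrightarrow M_3(\CC)\oplus M_3(\CC)\longrightarrow0\]
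with $\mathcal J$ simple and not of type I. Both finite leaves have dimension vector $(1,1,1)$. So the map $\Z^3\to\Z^2$ on $K_0$ has image the diagonal, and the six-term sequence gives $K_0(\mathcal J)\cong\Z^2$ and $K_1(\mathcal J)\cong\Z$.

The modules underlying the finite-dimensional irreducible operator flows are the same two string modules for every irrational value of $b/c$. Everything else at these weights is carried by the ideal $\mathcal J$.

\end{document}
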